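\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\lj}{{\mathbf l}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Sharp bounds for decaying oscillatory perturbations]{Sharp bounds for decaying oscillatory perturbations of periodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B36, 42C05, 39A70}

\begin{document}

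\begin{abstract}
We consider perturbations of a periodic Jacobi matrix by infinite sums of Wigner--von Neumann type terms, with envelopes in $\ell^p$, $p\ge2$, and coefficients in $\ell^\beta$, $0<\beta<1$. Lukic and Ong proved that for $\beta(p-1)<1$ the absolutely continuous spectrum is preserved and the energies with unbounded eigensolutions form a set of Hausdorff dimension at most $\beta(p-1)$. We show that the largest possible dimension is exactly $\min\{1,2\beta(p-1)/(2+\beta(p-2))\}$, and that all such perturbations preserve the absolutely continuous spectrum if and only if $\beta(p-1)\le2$. The positive results also hold for CMV matrices.
\end{abstract}

\maketitle

\section{Introduction}

A decaying perturbation of a periodic operator can destroy the absolutely continuous spectrum once it fails to be square summable. If it oscillates in an organized way, much slower decay is allowed, and the eigensolutions stay bounded outside a small set of resonant energies. In this paper we determine how slow the decay can be, and how large that set can be, for perturbations with infinitely many frequencies.

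\subsection{Decaying oscillatory perturbations}
Let $p\ge2$ and $0<\beta<1$ be real numbers. We say that a sequence belongs to $\mathcal O(p,\beta)$ if its $n$th term is
\[
\sum_{l=1}^\infty c_le^{-in\phi_l}\varsigma_n^{(l)},\qquad c_l\in\mathbb C,\quad\phi_l\in\R,
\]
where
\begin{equation}\label{class}
\sup_l\sum_n|\varsigma^{(l)}_{n+1}-\varsigma^{(l)}_n|<\infty,\qquad
\sup_l\sum_n|\varsigma^{(l)}_n|^p<\infty,\qquad
\sum_l|c_l|^\beta<\infty .
\end{equation}
Finite sums were treated in \cite{L11}. For infinite sums, Lukic \cite{L14} proved the dimension bound $\beta(p-1)$ and the preservation of a.c.\ spectrum for the free Schr\"odinger operator and the free Jacobi matrix. He assumed that $p$ is an integer, $\beta(p-1)<1$, and $\sup_l|\varsigma^{(l)}|\in\ell^p$. Lukic and Ong obtained the same conclusions for periodic Schr\"odinger operators \cite{LO15} and, under \eqref{class}, for periodic Jacobi and CMV matrices \cite{LO}. Gwaltney \cite{Gw} treated Dirac operators. It was conjectured in \cite{L14}, in the Schr\"odinger setting, that the possible dimension really depends on $p$. We know of no earlier examples showing this.

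\subsection{The Jacobi recursion}
Let $\mathcal J$ be a half-line Jacobi matrix with $q$-periodic coefficients $a_n>0$, $b_n\in\R$. Let $\tilde{\mathcal J}$ have coefficients $\tilde a_n=a_n+a_n'>0$ and $\tilde b_n=b_n+b_n'\in\R$, and let $\tilde\mu$ be its spectral measure. Denote by $S$ the set of $E\in\sigma_\ess(\mathcal J)$ for which
\begin{equation}\label{u}
\tilde a_{n+1}u(n+1)+\tilde b_{n+1}u(n)+\tilde a_nu(n-1)=Eu(n)
\end{equation}
has an unbounded solution. By subordinacy theory \cite{KP}, the singular part of $\tilde\mu$ gives no weight to $\sigma_\ess(\mathcal J)\setminus S$. Put
\[
d(p,\beta)=\min\Bigl\{1,\ \frac{2\beta(p-1)}{2+\beta(p-2)}\Bigr\}.
\]

\begin{thm}\label{Tmain}
Assume that $a',b'\in\mathcal O(p,\beta)$.
\begin{enumerate}[\rm(a)]
\item $\dim_HS\le d(p,\beta)$.
\item If $\beta(p-1)<2$, then $S$ has zero Lebesgue measure.
\item If $\beta(p-1)\le2$, then the density of the a.c.\ part of $\tilde\mu$ is positive almost everywhere on $\sigma_\ess(\mathcal J)$. In particular, $\sigma_{\rm ac}(\tilde{\mathcal J})=\sigma_{\rm ac}(\mathcal J)$.
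\end{enumerate}
\end{thm}

\begin{thm}\label{Tsharp}
Let $\mathcal J$ be any periodic Jacobi matrix, let $p\ge2$, $0<\beta<1$, and take $a'=0$.
\begin{enumerate}[\rm(a)]
\item There is $b'\in\mathcal O(p,\beta)$ for which $\dim_HS=d(p,\beta)$.
\item If $\beta(p-1)>2$, there is $b'\in\mathcal O(p,\beta)$ for which $\tilde{\mathcal J}$ has no a.c.\ spectrum.
\end{enumerate}
\end{thm}

Thus the bound $\beta(p-1)$ of \cite{LO} is optimal for $p=2$ and for no larger $p$. The range in which a.c.\ spectrum is preserved is twice as long as in \cite{LO}, and it includes its endpoint. The examples also obey $\sup_l|\varsigma^{(l)}|\in\ell^p$, so they confirm the Jacobi counterpart of the conjecture in \cite{L14}.

\begin{remark}
There are two different thresholds: $d(p,\beta)$ reaches $1$ at $\beta=2/p$, while $S$ remains a null set for all $\beta<2/(p-1)$. We do not know whether $S$ is always a null set when $\beta(p-1)=2$.
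\end{remark}

\subsection{The Szeg\H o recursion}
Let $\mathcal C$ be a CMV matrix with periodic Verblunsky coefficients $\alpha_n$, and let $\tilde{\mathcal C}$ have coefficients $\tilde\alpha_n=\alpha_n+\alpha_n'\in\mathbb D$ and spectral measure $\tilde\mu$. Now $S$ denotes the set of $z\in\sigma_\ess(\mathcal C)$ for which
\begin{equation}\label{szego}
u(n+1)=\frac{z^{-1/2}}{\sqrt{1-|\tilde\alpha_n|^2}}
\begin{pmatrix}z&-\overline{\tilde\alpha_n}\\-\tilde\alpha_nz&1\end{pmatrix}u(n)
\end{equation}
has an unbounded solution. On $\sigma_\ess(\mathcal C)\setminus S$ the eigensolutions of $\tilde{\mathcal C}$ are bounded \cite[Section 3]{LO} and $\tilde\mu$ has no singular part \cite[Section 10.9]{OPUC}.

\begin{thm}\label{TCMV}
If $\alpha'\in\mathcal O(p,\beta)$, then {\rm(a), (b), (c)} of Theorem~\ref{Tmain} hold with $\mathcal C,\tilde{\mathcal C}$ in place of $\mathcal J,\tilde{\mathcal J}$.
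\end{thm}

We do not claim that Theorem~\ref{TCMV} is sharp for every background. For $\alpha_n\equiv0$ and odd $p$, rotation symmetry gives the bound $\beta(p-2)$ under the hypotheses of \cite{L14}, and this is smaller than $d(p,\beta)$ for small $\beta$.

\subsection{The method}
The proofs in \cite{L14,LO} remove every frequency by summation by parts, at the cost of products of $p-1$ small divisors. Where the perturbation has size $\delta$, we remove only the frequencies at distance $\gg\delta$ from resonance (Section~\ref{Snormal}). This is a Harris--Lutz transformation \cite{HL} with a cutoff of the kind used in KAM theory, as in \cite{HY}.

What remains is square summable in an averaged sense, but it depends on the energy. For such systems we prove a nonlinear Plancherel inequality (Section~\ref{Splanch}). It plays the role of the sum rule in \cite{DK}, and its proof factors out the WKB phase as in \cite{Den}. Theorems~\ref{Tmain} and~\ref{TCMV} are proved in Section~\ref{Sproof}. There we integrate against fractal measures, following Remling \cite{Rem} and Christ--Kiselev \cite{CK}, and pass from sums to products by variation norms, as in \cite{OSTTW}.

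In the examples (Section~\ref{Sexamples}), one slow term moves many weak resonances back and forth across the spectrum at the same time.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. A finite measure $\nu$ is U$\alpha$H if $\nu(I)\lesssim|I|^\alpha$ for all intervals $I$.

\section{Pr\"ufer variables for the Jacobi and Szeg\H o recursions}\label{Sprufer}

For a solution of \eqref{u}, the vectors $x_n=(\tilde a_nu(n),u(n-1))^T$ obey
\begin{equation}\label{step}
x_{n+1}=\begin{pmatrix}(E-\tilde b_{n+1})/\tilde a_n&-\tilde a_n\\1/\tilde a_n&0\end{pmatrix}x_n .
\end{equation}
The matrices in \eqref{szego} lie in $SU(1,1)$, so a fixed change of basis makes them real as well. In both cases, let $v(n)\in\R^{2q}$ list the values of the perturbation in the $n$th period. The transfer matrix over that period is a real-analytic $SL(2,\R)$-valued function of the spectral parameter and $v(n)$.

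Apart from finitely many points, the essential spectrum is a finite union of open bands. On each band the unperturbed matrix has trace $2\cos k$, where $k\in(0,\pi)$ is an analytic coordinate. Choose an eigenvector $f(k)$ for $e^{ik}$, analytic in $k$, and write a real solution at the start of the $n$th period as $Z_nf+\bar Z_n\bar f$. Up to normalization and the factor $e^{ink}$, this is the generalized Pr\"ufer variable of \cite{KRS,LO}, sampled once per period. The vector $(Z_n,\bar Z_n)^T$ is propagated by
\begin{equation}\label{su11}
\begin{pmatrix}\sa&\sfb\\\bar\sfb&\bar\sa\end{pmatrix}(k,v(n))\in SU(1,1),\qquad \sa(k,0)=e^{ik},\quad\sfb(k,0)=0 .
\end{equation}
Let $\mathcal T(n,m)$ be the product of these matrices from step $m$ to step $n-1$. All solutions are bounded if and only if $\sup_n\|\mathcal T(n,0)\|<\infty$. For any $G\in SU(1,1)$ we denote its first row by $(\sa(G),\sfb(G))$. We fix a band and compact intervals $\K\subset\operatorname{int}\K'$, $\K'\subset(0,\pi)$.

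The class $\mathcal O(p,\beta)$ is stable under complex conjugation and under restriction to arithmetic progressions. After relabeling and moving constants into the envelopes, we therefore have
\[
v(n)=\sum_lv_l(n)\mathbf e_l,\qquad v_l(n)=\omega_l^{1/\beta}e^{in\phi_l}\varsigma_l(n),\qquad\omega_l>0,\quad\sum_l\omega_l\le\tfrac12 .
\]
Here each $\mathbf e_l$ is one of the coordinate vectors, and the $\varsigma_l$ obey the first two conditions in \eqref{class}. For a nonempty word $\lj=(l_1,\dots,l_m)$, put $|\lj|=m$ and $\phi_\lj=\sum\phi_{l_i}$, and define $\omega_\lj,\varsigma_\lj,v_\lj$ as products over the letters. Then $\sum_\lj\omega_\lj\le1$. Set
\begin{gather*}
\Delta_\lj(k)=|e^{i\phi_\lj}-e^{2ik}|,\qquad \tau_n=\sum_l\omega_l|\varsigma_l(n+1)-\varsigma_l(n)|,\\
w_n=\sum_l\omega_l|\varsigma_l(n)|,\qquad\tilde w_n=\Bigl(\sum_l\omega_l|\varsigma_l(n)|^2\Bigr)^{1/2}.
\end{gather*}
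We have $\tau\in\ell^1$, $w\le\tilde w$, and $\tilde w\in\ell^p$ by Minkowski's inequality. The sequences $w$ and $\tilde w^2$ have bounded variation, and $\sum_{|\lj|=m}|v_\lj(n)|\le w_n^m$.

\section{Removal of nonresonant frequencies}\label{Snormal}

We first divide time into blocks of slowly varying length, on each of which the perturbation is small in $\ell^1$.

\begin{lemma}\label{Lblocks}
Let $1<\gamma<p$. Let $w^*\ge0$ be in $\ell^p$, with $(w^*)^{p-\gamma}$ of bounded variation. For every sufficiently small $\epsilon>0$ there are integers $n_0<n_1<\cdots$ with $\ell_j:=n_{j+1}-n_j\ge1/\epsilon$ such that
\begin{enumerate}[\rm(B1)]
\item $\ell_jw_n^*\le\epsilon$ for $n_j\le n\le n_{j+1}$;
\item $\frac12\le\ell_i/\ell_j\le2$ for $|i-j|\le\ell_j^{\gamma-1}$;
\item $\sum_j\ell_j^{1-p}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $w^*_n$ by $\max(w_n^*,2^{-n})$ for $n\ge n_0$ and by $0$ for all integers $n<n_0$, with $n_0$ so large that now $w^*\le\epsilon^3$. Define $\delta_n$ by
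\[
\delta_n^{-\gamma}=\inf_m\bigl((w_m^*)^{-\gamma}+|n-m|\bigr).
\]
Then $w^*\le\delta\le\epsilon^3$, and $\delta^{-\gamma}$ is $1$-Lipschitz. Let $N(t)$ be the number of maximal intervals in $\{w^*>t\}$. Every point of $\{\delta>t\}$ is within $t^{-\gamma}$ of that set, so
\[
\#\{\delta>t\}\le\#\{w^*>t\}+2t^{-\gamma}N(t).
\]
The integral $2(p-\gamma)\int_0^\infty t^{p-\gamma-1}N(t)\,dt$ is the variation of $(w^*)^{p-\gamma}$. Integrating the last inequality against $t^{p-1}dt$ thus gives $\delta\in\ell^p$.

Put $\ell_j=\lfloor\epsilon/(2\delta_{n_j})\rfloor$ recursively. For small $\epsilon$, the Lipschitz property gives $\frac23\le\delta_n/\delta_{n_j}\le\frac32$ whenever $|n-n_j|\le4\ell_j^\gamma$. This yields (B1), and (B2) by induction on $|i-j|$. It also yields $\sum\ell_j^{1-p}\lesssim\sum\delta_n^p$.
\end{proof}

For a fixed integer $r$ and a smooth function $f$ of $k$, let
\[
[f]_j(k)=\sum_{i=0}^r\frac{|f^{(i)}(k)|}{i!\,\ell_j^{\,i}} .
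\]
Then $[fg]_j\le[f]_j[g]_j$ pointwise, and $[e^{imk}]_j\le e^{|m|/\ell_j}$.

\begin{prop}\label{Pnormal}
Fix $r$. There is a constant $C_*$ such that the following holds on $\K'$ for all small $\epsilon$. Suppose the blocks obey {\rm(B2)}, and {\rm(B1)} with $w^*\ge w$. Then there are $U_j(k)\in SU(1,1)$ with $\|U_j\|\le2$ such that
\begin{equation}\label{G}
U_{j+1}^{-1}\mathcal T(n_{j+1},n_j)U_j=G_j:=\frac1{\sqrt{1-|W_j|^2}}\begin{pmatrix}e^{i\theta_j}&W_j\\\overline{W_j}&e^{-i\theta_j}\end{pmatrix},
\end{equation}
where $\theta_j$ is real and $[\theta_j-\ell_jk]_j+[W_j]_j\le C_*\epsilon$. Moreover, $W_j=W_j'+W_j''$ with
\begin{align}
[W_j']_j&\le\rho_j(k):=\sum_{\lj:\,\Delta_\lj(k)\le4/\ell_j}(C_*\ell_j)^{|\lj|}|v_\lj(n_j)|,\label{rho}\\
[W_j'']_j&\le\E_j(k):=\sum_\lj\frac{H_{\lj,j}}{\ell_j^{-1}+\Delta_\lj(k)},\label{E}
\end{align}
where
\[
H_{\lj,j}=C_*^{|\lj|}\ell_j^{|\lj|-1}\omega_\lj^{1/\beta}\sum_{n_j\le n<n_{j+1}}|\varsigma_\lj(n+1)-\varsigma_\lj(n)| .
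\]
Transfer matrices over subintervals of a block are uniformly bounded.
\end{prop}

\begin{proof}
Write $\ell=\ell_j$ and $[\,\cdot\,]=[\,\cdot\,]_j$. Constants in this proof do not depend on $j$ or $\epsilon$.

Each step in the block is $\diag(e^{ik},e^{-ik})+O(w_n)$ with respect to $[\,\cdot\,]$. Conjugating away the rotations and using (B1), we see that a product $P$ of $m\le\ell$ consecutive steps of the block obeys
\begin{equation}\label{short}
[e^{-imk}\sa(P)-1]+[\sfb(P)]\lesssim\epsilon .
\end{equation}
This proves the last claim.

The M\"obius map of step $n$ is
\[
f_n(y)=\frac{(e^{2ik}+A)y+B}{1+Dy},\qquad A=\frac\sa{\bar\sa}-e^{2ik},\quad B=\frac\sfb{\bar\sa},\quad D=\frac{\bar\sfb}{\bar\sa}.
\]
Taylor expansion in $v$ gives $A=\sum_\lj A_\lj(k)v_\lj(n)$ with $[A_\lj]\le C^{|\lj|}$, and likewise for $B$ and $D$. We construct an approximate orbit of the maps $f_n$.

Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and let $\chi_\lj=\chi(\ell^2\Delta_\lj^2)$. By induction on $|\lj|$, define
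\begin{gather*}
g_\lj=B_\lj+\sum_{\lj=\lj'\lj''}A_{\lj'}Y_{\lj''}-\sum_{\lj=\lj'\lj''\lj'''}D_{\lj'}Y_{\lj''}Y_{\lj'''}e^{i\phi_{\lj'''}},\\
Y_\lj=\frac{1-\chi_\lj}{e^{i\phi_\lj}-e^{2ik}}\,g_\lj ,
\end{gather*}
where the sums run over splittings into consecutive nonempty words. We have $[\chi_\lj]\le C$, and the multiplier in $Y_\lj$ has $[\,\cdot\,]\le C/(\ell^{-1}+\Delta_\lj)\le C\ell$. Hence $\ell^{1-m}\sup_{|\lj|=m}[g_\lj]$ is at most the $m$th Taylor coefficient of the analytic solution $g(t)$, $g(0)=0$, of
\[
g=\frac{Ct}{1-Ct}(1+Cg+C^2g^2).
\]
It follows that, for some $C_1$,
\begin{equation}\label{gY}
[g_\lj]\le C_1^{|\lj|}\ell^{|\lj|-1},\qquad[Y_\lj]\le\frac{C_1^{|\lj|}\ell^{|\lj|-1}}{\ell^{-1}+\Delta_\lj}.
\end{equation}
For $n_j\le n\le n_{j+1}$, let
\[
y_n=\sum_\lj Y_\lj v_\lj(n),\qquad y_n^+=\sum_\lj Y_\lj e^{i\phi_\lj}v_\lj(n).
\]
By (B1), the series converge and $[y_n]+[y_n^+]\lesssim\epsilon$. By construction,
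\[
\sum g_\lj v_\lj(n)=B+Ay_n-Dy_ny_n^+,\qquad y_n^+-e^{2ik}y_n=\sum(1-\chi_\lj)g_\lj v_\lj(n).
\]
Therefore
\[
R_n:=(1+Dy_n)\bigl(f_n(y_n)-y_{n+1}\bigr)=\sum_\lj\chi_\lj g_\lj v_\lj(n)+(1+Dy_n)(y_n^+-y_{n+1}).
\]
Let $R_n'=\sum\chi_\lj g_\lj e^{i(n-n_j)\phi_\lj}v_\lj(n_j)$ and $R_n''=R_n-R_n'$. Every term of $R_n''$ contains an increment of some $\varsigma_\lj$ within the block. Using \eqref{gY}, and $\ell\le3/(\ell^{-1}+\Delta_\lj)$ on $\supp\chi_\lj$, we get for large $C_*$
\begin{equation}\label{R}
\sum_{n_j\le n<n_{j+1}}[R_n']\lesssim\rho_j,\qquad\sum_{n_j\le n<n_{j+1}}[R_n'']\lesssim\E_j .
\end{equation}

Let $y_-$ be the value at $n_j$ of the sequence constructed for the previous block, with $y_-=y_{n_0}$ if $j=0$. The coefficients $Y_\lj$ for $\ell_{j-1}$ and for $\ell_j$ agree near $k$ unless some consecutive subword $\lj'$ of $\lj$ has $\Delta_{\lj'}(k)\le4/\ell$. Summing over the letters before and after $\lj'$ costs a factor $(\sum_{m\ge0}(C\epsilon)^m)^2\le4$. Thus
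\begin{equation}\label{jump}
[y_--y_{n_j}]\lesssim\rho_j .
\end{equation}

Put $U(y)=(1-|y|^2)^{-1/2}\left(\begin{smallmatrix}1&y\\\bar y&1\end{smallmatrix}\right)$, $U_j=U(y_-)$ and $U_{j+1}=U(y_{n_{j+1}})$. This is consistent between blocks. The left side $G$ of \eqref{G} again obeys \eqref{short}, with $m=\ell$. So it has the stated form with $\theta_j=\arg\sa(G)$ and $W_j=\sfb(G)/|\sa(G)|$.

Let $F_n=f_{n_{j+1}-1}\circ\dots\circ f_n$, with $F_{n_{j+1}}$ the identity. Multiplying out $G$ shows that $W_j$ is a factor with bounded $[\,\cdot\,]$ times
\begin{multline*}
F_{n_j}(y_-)-y_{n_{j+1}}=F_{n_j}(y_-)-F_{n_j}(y_{n_j})\\+\sum_{n_j\le n<n_{j+1}}\bigl(F_{n+1}(f_n(y_n))-F_{n+1}(y_{n+1})\bigr).
\end{multline*}
A M\"obius map $F$ with first row $(\sa,\sfb)$ obeys
\[
F(y)-F(y')=\frac{y-y'}{(\bar\sfb y+\bar\sa)(\bar\sfb y'+\bar\sa)}.
\]
By \eqref{short}, $W_j$ is therefore a linear combination of $y_--y_{n_j}$ and the $R_n$, with coefficients of bounded $[\,\cdot\,]$. Let $W_j''$ collect the terms $R_n''$. Then \eqref{rho} and \eqref{E} follow from \eqref{R} and \eqref{jump} after enlarging $C_*$.
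\end{proof}

\section{Two estimates for matrix products}\label{Splanch}

For $W_j$ independent of $k$ and $\theta_j=k$, the next inequality is a weak form of Verblunsky's sum rule. We need to allow dependence on $k$ at the scale $1/\ell_j$. Write $\Theta_j=\sum_{i<j}\theta_i$.

\begin{prop}\label{Pplanch}
Assume {\rm(B2)}, let $\kappa=\frac12\min(1,\gamma-1)$, and let $\kappa(r-1)\ge3$. Let $\theta_j$ be smooth and real on $\K'$, with $[\theta_j-\ell_jk]_j\le\frac1{10}$. Let $W_j,f_j$ be smooth and supported in the interior of $\K'$, with $[W_j]_j\le\frac1{10}$, and define $G_j$ by \eqref{G}. Then, with constants depending only on $\gamma$ and $r$,
\begin{align}
\int\log|\sa(G_N\cdots G_0)|\,dk&\lesssim\sum_{j=0}^N\int[W_j]_j^2\,dk,\label{nonlin}\\
\int\Bigl|\sum_{j=0}^Nf_je^{-i(\Theta_j+\Theta_{j+1})}\Bigr|^2dk&\lesssim\sum_{j=0}^N\int[f_j]_j^2\,dk.\label{lin}
\end{align}
\end{prop}

\begin{proof}
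We first note that for $i\le j$,
\begin{equation}\label{lengths}
\ell_i+\dots+\ell_j\ge\tfrac12(1+j-i)^\kappa\max(\ell_i,\ell_j).
\end{equation}
Indeed, let $m=1+j-i$ and $\ell=\max(\ell_i,\ell_j)$. If $m\ge\ell^2$, the sum is at least $m\ge\ell m^{1/2}$. Otherwise, by (B2), at least $\min(m,\ell^{\gamma-1})\ge m^\kappa$ of its terms are $\ge\ell/2$.

Take a smooth $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We extend a function $f$ attached to the index $j$ to $z=x+iy$, $y\ge0$, by the almost analytic extension
\[
f^e(z)=\chi_0(\ell_jy)\sum_{m<r}f^{(m)}(x)\frac{(iy)^m}{m!}.
\]
With $[f]_j$ evaluated at $x$, we have
\begin{gather*}
|f^e|\le[f]_j,\qquad|(\bar f)^e-\overline{f^e}|\le2\ell_jy[f]_j,\\
|\bar\partial f^e|\lesssim\ell_j(\ell_jy)^{r-1}\mathbf 1_{\ell_jy\le1}[f]_j .
\end{gather*}
Let $V_j=W_j^e$, $V_j^\sharp=(\overline{W_j})^e$ and $e_j=\exp(i\ell_jz+i(\theta_j-\ell_jk)^e)$, so that $|e_j|\le e^{-0.9\ell_jy}$. Define
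\[
A_j=\begin{pmatrix}e_j^2&e_jV_j\\e_jV_j^\sharp&1\end{pmatrix},\qquad m_j(s)=e_j\frac{e_js+V_j}{1+V_j^\sharp e_js}.
\]
Thus $m_j$ is the M\"obius map of $A_j$. With $\overline{V_j}$ in place of $V_j^\sharp$, the fraction would have modulus at most $1$ for $|s|\le1$. The actual fraction is therefore at most $1+\frac29\ell_jy$ in modulus, and also at most $|s|+3[W_j]_j$. Hence
\begin{equation}\label{contract}
|m_j(s)|\le e^{-\ell_jy/2}\min\bigl(1,|s|+3[W_j]_j\bigr),\qquad|s|\le1 .
\end{equation}
The same holds for the M\"obius map of $A_j^T$.

Let $(s_j,1)^T$ be proportional to $A_{j-1}\cdots A_0(0,1)^T$, and let $(t_j,1)$ be proportional to $(0,1)A_N\cdots A_{j+1}$. By \eqref{contract}, $|s_j|,|t_j|\le1$. The lower right entry $a$ of $A_N\cdots A_0$ has the logarithm
\[
\log a=\sum_j\log(1+e_jV_j^\sharp s_j),
\]
which is smooth and compactly supported in the closed upper half-plane. On the real line,
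\[
|\sa(G_N\cdots G_0)|=|a|\prod_j(1-|W_j|^2)^{-1/2}.
\]
By Green's formula, it suffices for \eqref{nonlin} to bound $\iint_{y>0}|\bar\partial\log a|$. The product rule gives
\[
\bar\partial\log a=\sum_j\frac{(t_j,1)\,\bar\partial A_j\,(s_j,1)^T}{(1+e_jV_j^\sharp s_j)(1+t_js_{j+1})}.
\]
The $j$th term vanishes unless $Y:=\ell_jy\le1$. In that case its denominator has modulus $\gtrsim Y$ by \eqref{contract}, so the term has modulus
\[
\lesssim\ell_jY^{r-2}(|s_j|+[W_j]_j)(|t_j|+[W_j]_j).
\]
Iterating \eqref{contract} and using \eqref{lengths}, we get
\[
|s_j|+[W_j]_j\lesssim\sum_{i\le j}[W_i]_i\,e^{-Y(1+j-i)^\kappa/4}.
\]
There is a symmetric bound for $t_j$, with a sum over $m\ge j$. Integration in $y$ now yields
\[
\int_0^\infty|\bar\partial\log a|\,dy\lesssim\sum_{i\le j\le m}\frac{[W_i]_i[W_m]_m}{(1+m-i)^{\kappa(r-1)}}\le\sum_{i\le m}\frac{[W_i]_i[W_m]_m}{(1+m-i)^2}\lesssim\sum_j[W_j]_j^2 .
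\]
This proves \eqref{nonlin}.

With $D_j=\diag(e^{i\Theta_j},e^{-i\Theta_j})$, we have
\begin{equation}\label{interaction}
D_{j+1}^{-1}G_jD_j=\frac1{\sqrt{1-|W_j|^2}}\begin{pmatrix}1&W_je^{-i(\Theta_j+\Theta_{j+1})}\\\overline{W_j}e^{i(\Theta_j+\Theta_{j+1})}&1\end{pmatrix}.
\end{equation}
Apply \eqref{nonlin} to $W_j=tf_j$, use $|\sa|^2=1+|\sfb|^2$, and let $t\to0$. The terms of order $t^2$ give \eqref{lin}.
\end{proof}

For $1<\sigma<2$ and a sequence $X$ of numbers or matrices, write $X_I=\sum_{j\in I}X_j$ and
\[
\|X\|_{V^\sigma}=\sup\Bigl(\sum_I\|X_I\|^\sigma\Bigr)^{1/\sigma},
\]
with the supremum over finite families of disjoint finite intervals. This is a norm, it is at most the $\ell^1$ norm, and inserting zeros does not change it. The next lemma is standard (see \cite{Young,OSTTW}), and we include the short proof.

\begin{lemma}\label{Lvar}
\begin{enumerate}[\rm(a)]
\item There is $C_\sigma$ such that, for a finite sequence of matrices with $\|X\|_{V^\sigma}\le1/C_\sigma$, the ordered product obeys
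\[
\Bigl\|\prod(1+X_j)-1-\sum X_j\Bigr\|\le C_\sigma\|X\|_{V^\sigma}^2 .
\]
An infinite sequence with $\|X\|_{V^\sigma}<\infty$ has bounded partial products.
\item If $X$ has $N$ terms and $\mathcal D_i$ is the family of dyadic subintervals of $[0,N)$ of length $2^i$, then
\[
\|X\|_{V^\sigma}\le2N^{1/\sigma-1/2}\sum_{0\le i\le\log_2N}\Bigl(\sum_{I\in\mathcal D_i}\|X_I\|^2\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quantity $\Omega(I)=\|X\mathbf 1_I\|_{V^\sigma}^\sigma$ is superadditive. So any finite interval $I$ splits into consecutive parts $I_1,\{j\},I_2$ with $\Omega(I_1),\Omega(I_2)\le\Omega(I)/2$. Multiply out the three corresponding factors. By induction on $\#I$, the error for $I$ is at most $(2^{1-2/\sigma}C_\sigma+12)\Omega(I)^{2/\sigma}$, and the induction closes for large $C_\sigma$. If $\|X\|_{V^\sigma}<\infty$, superadditivity shows that some tail of $X$ has norm at most $1/C_\sigma$.

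(b) Every interval is a disjoint union of dyadic intervals, at most two of each length. Apply the inequalities of Minkowski and H\"older.
\end{proof}

In particular, suppose $X$ depends on $k$, has $N$ terms, and $\int|X_I|^2d\nu\le\lambda\,\#I$ for all intervals $I$. Then
\begin{equation}\label{RM}
\bigl\|\,\|X\|_{V^\sigma}\bigr\|_{L^2(\nu)}\lesssim\lambda^{1/2}N^{1/\sigma}\log(2N).
\end{equation}

\section{Decaying oscillatory perturbations of periodic matrices}\label{Sproof}

We prove Theorems~\ref{Tmain} and~\ref{TCMV} together, working on $\K$. In each part we choose $w^*$ and $\gamma$, then $r$ with $\kappa(r-2)\ge3$, and then a small $\epsilon$. We take the blocks of Lemma~\ref{Lblocks} and the normal form of Proposition~\ref{Pnormal}. Note that Proposition~\ref{Pplanch} applies with both $r$ and $r-1$ derivatives.

Let $H_\lj=\sum_jH_{\lj,j}$. For $\beta<\alpha\le1$ and $\Lambda>0$, let $\F=\F(\alpha,\Lambda)$ be the closed set of $k\in\K$ such that
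\begin{equation}\label{good}
\sum_\lj\frac{H_\lj}{\Delta_\lj(k)}\le\Lambda\qquad\text{and}\qquad\sum_{\lj:\,\Delta_\lj(k)<t}\omega_\lj\le\Lambda t^\alpha\quad\text{for all }t>0 .
\end{equation}
On $\F$ we have $\sum_j\E_j\le\Lambda$.

\begin{lemma}\label{Lgood}
If $\nu$ is a U$\alpha$H measure on $\K$, then $\nu$-almost every $k$ lies in $\F(\alpha,\Lambda)$ for some $\Lambda$.
\end{lemma}

\begin{proof}
By the Vitali covering lemma and $\sum\omega_\lj\le1$, the second condition fails on a set of $\nu$-measure $O(1/\Lambda)$. For the first, write $H_\lj=\omega_\lj^{1/\beta-1}h_\lj$. The product rule gives
\[
\sum_{|\lj|=m}\omega_\lj|\varsigma_\lj(n+1)-\varsigma_\lj(n)|\le m\max(w_n,w_{n+1})^{m-1}\tau_n .
\]
By (B1), $\sum h_\lj\le\sum_mmC_*^m\epsilon^{m-1}\sum_n\tau_n<\infty$. Since $H_\lj^\beta=\omega_\lj^{1-\beta}h_\lj^\beta\le\omega_\lj+h_\lj$, we get $\sum H_\lj^\beta<\infty$. Finally, $\int\Delta_\lj^{-\beta}d\nu$ is bounded uniformly in $\lj$ because $\beta<\alpha$. Hence
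\[
\int\Bigl(\sum H_\lj/\Delta_\lj\Bigr)^\beta d\nu\lesssim\sum H_\lj^\beta<\infty.\qedhere
\]
\end{proof}

Put $X_j=W_j'e^{-i(\Theta_j+\Theta_{j+1})}$.

\begin{lemma}\label{Lbdd}
If $k\in\F$ and $\|X(k)\|_{V^\sigma}<\infty$ for some $\sigma\in(1,2)$, then all solutions at $k$ are bounded.
\end{lemma}

\begin{proof}
Since $W''\in\ell^1$, the off-diagonal entries in \eqref{interaction} have finite $V^\sigma$ norm. In particular $W\in\ell^2$, so the product of the scalar factors converges. By Lemma~\ref{Lvar}(a) the products $G_N\cdots G_0$ are bounded, and Proposition~\ref{Pnormal} finishes the proof.
\end{proof}

From now on, constants may depend on $\epsilon$, $\Lambda$ and $\nu$.

\begin{proof}[Proof of part {\rm(a)}]
We may assume that $d(p,\beta)<1$. Since $d$ is continuous and the classes grow with $p$, we may also assume that $p>2$. Fix $\alpha\in(d(p,\beta),1)$. Then $\alpha>\beta$ and
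\begin{equation}\label{exponent}
\eta:=\frac\alpha\beta+\frac{\alpha(p-2)}2-(p-1)>0 .
\end{equation}
The set $S$ is Borel. By Frostman's lemma, it suffices to show that $\nu(S\cap\F)=0$ for every U$\alpha$H measure $\nu$ and every $\Lambda$. Take $w^*=w$ and $\gamma=p-1$.

Divide the block indices into consecutive groups. The group that starts at $j$ is the longest interval $\I=[j,j']$ with
\[
j'-j\le\ell_j^{p-2},\qquad\sum_{n_j\le n<n_{j'}}\tau_n\le\epsilon/\ell_j .
\]
Write $\ell(\I)=\ell_j$. By (B2), $\ell_i/\ell_j\in[\frac12,2]$ for $i\in\I$. By maximality, either $\sum_{i\in\I}\ell_i^{1-p}\gtrsim1/\ell_j$ or $\sum_{n_j\le n<n_{j'+1}}\tau_n>\epsilon/\ell_j$. Thus $\sum_\I1/\ell(\I)<\infty$. By Lemma~\ref{Lbdd}, it is enough to prove that for $\sigma$ close to $2$,
\begin{equation}\label{goal}
\int_\F\|X\mathbf 1_\I\|_{V^\sigma}\,d\nu\lesssim1/\ell(\I).
\end{equation}

Fix $\I=[j,j']$ and put $\ell=\ell_j$, $L=\ell^{p-1}$ and $\varsigma_l^*=\max_{i\in\I}|\varsigma_l(n_i)|$. Then $\#\I\le2L/\ell$ and $\sum_l\omega_l\varsigma_l^*\le2\epsilon/\ell$. Let $J$ run over those intervals of a grid of mesh $1/\ell$ that meet $\F$. Define
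\[
\rho_J=\sum_{\lj:\,\min_{3J}\Delta_\lj\le8/\ell}(2C_*\ell)^{|\lj|}\omega_\lj^{1/\beta}\varsigma_\lj^* ,
\]
where $\varsigma^*_\lj$ is the product over the letters. Then $\rho_i\le\rho_J$ on $3J$ for $i\in\I$. Each word occurs for a bounded number of intervals $J$, and any word that occurs has $\omega_\lj\lesssim\ell^{-\alpha}$ by \eqref{good}. Hence
\begin{equation}\label{sumrho}
\sum_J\rho_J\lesssim\ell^{-\alpha(1/\beta-1)}\sum_{m\ge1}(4C_*\epsilon)^m\lesssim\ell^{\alpha-\alpha/\beta}.
\end{equation}

Let $\psi_J$ be equal to $1$ on $J$ and supported in $3J$, with $[\psi_J]_j\lesssim1$. For an interval $I\subset\I$, put
\[
g=\sum_{i\in I}\psi_JW_i'\,e^{-i(\Theta_i+\Theta_{i+1}-2\Theta_j)},
\]
so that $|g|=|X_I|$ on $J$. The phases have derivatives of size $O(L)$, also with respect to $[\,\cdot\,]_i$ taken with $r-1$ derivatives. So $g'/L$ is a sum of the same form as $g$, with amplitudes of size $O(\rho_J)$ in that sense. By \eqref{lin},
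\[
\int(|g|^2+L^{-2}|g'|^2)\,dk\lesssim\#I\,\rho_J^2/\ell .
\]
An interval of length $1/L$ has $\nu$-measure $O(L^{-\alpha})$, and on it $\sup|g|^2\lesssim L\int(|g|^2+L^{-2}|g'|^2)$. Therefore
\[
\int_J|X_I|^2d\nu\lesssim L^{1-\alpha}\,\#I\,\rho_J^2/\ell .
\]
Choose $\sigma$ so that $(p-2)(1/\sigma-1/2)<\eta$. By \eqref{RM}, the Cauchy--Schwarz inequality and $\nu(J)\lesssim\ell^{-\alpha}$,
\[
\int_J\|X\mathbf 1_\I\|_{V^\sigma}d\nu\lesssim\ell^{\eta-1-\alpha/2}L^{1-\alpha/2}\rho_J .
\]
Sum over $J$ using \eqref{sumrho}. By \eqref{exponent} the resulting power of $\ell$ is $-1$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of parts {\rm(b)} and {\rm(c)}]
Since $\beta<1$, we can increase $p$ so that $p>3$ while keeping the assumed inequality on $\beta(p-1)$. Take $w^*=\tilde w$, $\gamma=p-2$, $\alpha=1$, and let $\nu$ be Lebesgue measure. Let $\psi_j$ be equal to $1$ on $\F$ and supported within distance $1/\ell_j$ of $\F$, with $[\psi_j]_j$ bounded by a constant depending only on $r$.

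By the Cauchy--Schwarz inequality, with both sums over $\Delta_\lj(k)\le4/\ell_j$,
\[
\rho_j(k)^2\le\Bigl(\sum\omega_\lj^{2/\beta-1}\Bigr)\Bigl(\sum(C_*\ell_j)^{2|\lj|}\omega_\lj|\varsigma_\lj(n_j)|^2\Bigr).
\]
On $\supp\psi_j$ the first factor is $O(\ell_j^{1-2/\beta})$ by \eqref{good}. The integral of the second factor is $\lesssim\ell_j^{-1}\sum_{m\ge1}(C_*\ell_j\tilde w_{n_j})^{2m}\lesssim\ell_j^{-1}$. Hence
\begin{equation}\label{L2}
\int_{\supp\psi_j}\rho_j^2\,dk\lesssim\ell_j^{-2/\beta}.
\end{equation}

(b) For $\ell$ a power of $2$, let $\mathcal L=\{j:\ell\le\ell_j<2\ell\}$. By (B3), $\#\mathcal L\lesssim\ell^{p-1}$. Applying \eqref{lin} to $\psi_jW_j'$ and using \eqref{L2}, we get $\int_\F|\sum_{j\in I}X_j|^2\lesssim\ell^{-2/\beta}\#I$ for every $I\subset\mathcal L$. By \eqref{RM},
\[
\bigl\|\,\|X\mathbf 1_{\mathcal L}\|_{V^\sigma}\bigr\|_{L^2(\F)}\lesssim\ell^{(p-1)/\sigma-1/\beta}\log(2\ell).
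\]
If $\beta(p-1)<2$, this is summable over $\ell$ for $\sigma$ close to $2$. Lemmas~\ref{Lgood} and~\ref{Lbdd} give (b).

(c) Let $k^*$ be a point of $\F$ nearest to $k$. If $k\in\supp\psi_j$, then $\E_j(k)\le3\E_j(k^*)$. So $\sum_j\mathbf 1_{\supp\psi_j}\E_j^2\le9\Lambda^2$ everywhere. Together with \eqref{L2}, (B3) and $2/\beta\ge p-1$, this gives
\[
\sum_j\int[\psi_jW_j]_j^2\,dk<\infty .
\]
Apply \eqref{nonlin} to $\psi_jW_j$. Its integrand is nonnegative, and $\psi_jW_j=W_j$ on $\F$. We conclude that
\begin{equation}\label{logbound}
\sup_j\int_\F\log\|\mathcal T(n_j,0)\|\,dk<\infty .
\end{equation}

The measure $\tilde\mu$ is the weak limit of $\pi^{-1}(\tilde a_n^2p_n^2+p_{n-1}^2)^{-1}dE$ in the Jacobi case \cite{Sim07}, and of $(2\pi)^{-1}|\varphi_n(e^{i\theta})|^{-2}d\theta$ in the CMV case \cite[Section 1.7]{OPUC}. Here $p_n$ and $\varphi_n$ are the orthonormal polynomials. For $t>1$, let $g$ be a weak-$*$ limit point of the indicator functions of $\{k\in\F:\|\mathcal T(n_j,0)\|\le t\}$. Then $0\le g\le1$, and in the coordinate $k$ we have $d\tilde\mu\gtrsim t^{-2}g\,dk$. By \eqref{logbound}, $\int_\F(1-g)\lesssim1/\log t$. So the density of $\tilde\mu$ vanishes on a subset of $\F$ of measure $O(1/\log t)$. Letting $t\to\infty$ and then $\Lambda\to\infty$ proves (c).
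\end{proof}

\section{Optimality}\label{Sexamples}

In this section we prove Theorem~\ref{Tsharp}. Take $a'=0$ and $b'_{qn+1}=v_n$ for $n\ge2$, with all other $b'_m$ equal to zero. If $v\in\mathcal O(p,\beta)$, then $b'\in\mathcal O(p,\beta)$, because the indicator function of $q\Z$ is a sum of $q$ exponentials.

Let $M$ be the unperturbed transfer matrix from $x_{qn}$ to $x_{q(n+1)}$, and let $\psi_n=u(qn)$. By \eqref{step},
\[
x_{q(n+1)}=M\bigl(x_{qn}+a_q^{-1}v_n\psi_n(0,1)^T\bigr).
\]
On a band, the identity $M+M^{-1}=2\cos k$ then gives
\begin{equation}\label{psi}
\psi_{n+1}+\psi_{n-1}=(2\cos k+\lambda(k)v_n)\psi_n,\qquad\lambda=a_q^{-2}M_{12}.
\end{equation}
Here $\lambda\ne0$, since $M$ has no real eigenvalue. Thus $u\mapsto\psi$ is a bijection between the solution spaces.

Let $C(k)=\left(\begin{smallmatrix}1&1\\e^{-ik}&e^{ik}\end{smallmatrix}\right)$ and write $(\psi_n,\psi_{n-1})^T=C(k)(Z_n,\bar Z_n)^T$. In these variables, a step with $v_n=0$ is $R=\diag(e^{ik},e^{-ik})$.

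\subsection{One bump}
Let $\delta,c>0$, let $Q,N$ be positive integers, and let $T$ be an odd multiple of $Q$. Put
\[
\varepsilon_n=\frac1Q\sum_{l=0}^{Q-1}e^{i\pi(2l+1)n/Q}=\begin{cases}(-1)^{n/Q},&Q\mid n,\\0,&\text{otherwise.}\end{cases}
\]
A \emph{bump} is the sequence $v_n=v_n^0+v_n^1$, $0\le n<NT$, where
\[
v_n^0=\delta\cos\frac{2\pi n}T,\qquad v_n^1=c\delta Q\,\varepsilon_n\Bigl(1+\sin\frac{2\pi n}T\Bigr).
\]
Let $B(k)\in SU(1,1)$ be its transfer matrix, and let $\Gamma=cN\sqrt{\delta T}$. A \emph{window} is an interval $[k_0-\delta,k_0+\delta]\subset\K$ with $k_0$ an odd multiple of $\pi/(2Q)$.

\begin{lemma}\label{Lbump}
There is $\epsilon_1>0$, depending only on $\K,\lambda,p$, with the following property. Suppose that
\[
Q\delta\le\epsilon_1,\qquad\delta T\ge1/\epsilon_1,\qquad T\le\delta^{-p},\qquad\delta/\epsilon_1\le\Gamma\le\delta^{1/4}.
\]
Then each window contains $\lfloor\epsilon_1\delta T\rfloor$ intervals of length $\epsilon_1/(NT)$, at mutual distances at least $1/T$, on which $\epsilon_1\Gamma\le|\sfb(B)|\le\Gamma/\epsilon_1$.
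\end{lemma}

\begin{proof}
We consider $|k-k_0|\le\epsilon_2\delta$, where $\epsilon_2$ is a small constant fixed in Step 2. Terms $o(1)$ tend to zero uniformly as $\epsilon_1\to0$. Put $H=\sqrt{T/\delta}$. Then $Q/H$ and $H/T$ are $o(1)$, and $c\delta H=\Gamma/N$.

\emph{Step 1: Floquet solutions for $v^0$.} Define $k(t)$ by $2\cos k(t)=2\cos k+\lambda\delta\cos(2\pi t/T)$, and let $\Psi_n=\sum_{0\le m<n}k(m)$. Write a solution $\varphi$ for the potential $v^0$ as
\[
(\varphi_n,\varphi_{n-1})^T=C(k(n))\,(\xi_ne^{i\Psi_n},\xi_n'e^{-i\Psi_n})^T .
\]
The matrix $C(k(n))$ diagonalizes step $n$, and $k(n)$ has variation $O(\delta)$ on $[0,T]$. So $(\xi,\xi')$ has variation $O(\delta)\|(\xi_0,\xi_0')\|$ there. In the basis $C(k(0))$, the monodromy matrix is therefore $\diag(e^{i\Psi_T},e^{-i\Psi_T})+O(\delta)$.

Its trace has derivative $O(T)$ in $k$, since transfer matrices within a period are bounded. Also $\partial_k\Psi_T=T(1+O(\delta))$. So the trace has a zero within $O(\delta/T)$ of each zero of $\cos\Psi_T$. Intervals of length $\epsilon_1/(NT)$ around these zeros give the required number of intervals, suitably separated, and on them the trace is at most $1/(10N)$ in modulus.

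Fix $k$ in one of these intervals. The monodromy matrix has an eigenvector $(1,O(\delta))^T$ with eigenvalue $e^{i\Psi^*}$, where $\Psi^*$ is real and $|\cos\Psi^*|\le1/(20N)$. The corresponding solution obeys $\varphi_{n+T}=e^{i\Psi^*}\varphi_n$ and
\begin{equation}\label{floquet}
\varphi_n=\xi_ne^{i\Psi_n}+\xi_n'e^{-i\Psi_n},\qquad0\le n\le T,
\end{equation}
where $\xi-1$ and $\xi'$ have supremum and variation $O(\delta)$.

\emph{Step 2: exponential sums.} Since $2Qk_0$ is an odd multiple of $\pi$, at $n=Qm$ we have $\varepsilon_ne^{2i\Psi_n}=e^{i\Phi(m)}$, where
\[
\Phi(m+1)-\Phi(m)=\Omega(Qm),\qquad\Omega(t)=2\sum_{0\le i<Q}(k(t+i)-k_0).
\]
As a function of $s=2\pi t/T$,
\[
\frac\Omega{Q\delta}=\frac{2(k-k_0)}\delta-\frac\lambda{\sin k}\cos s+o(1)\qquad\text{in }C^2[0,2\pi].
\]
So $|\Omega|\le\pi$, and $\Omega$ is monotone on each of a bounded number of pieces of $[0,T]$. It has exactly two zeros there, $t_1=T(\frac14+O(\epsilon_2))$ and $t_2=T(\frac34+O(\epsilon_2))$. Writing $\dist$ for the distance to $\{t_1,t_2\}$, we have $|\Omega(t)|\asymp Q\dist(t)/H^2$.

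The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} states that $|\sum e^{i\Phi(m)}|\lesssim1/x$ if the increments of $\Phi$ are monotone and lie in $[x,\pi]$ or in $[-\pi,-x]$. We use it where $\dist\ge H$, and the trivial bound elsewhere. For every interval $I\subset[0,T)$ this gives
\begin{equation}\label{KL}
\Bigl|Q\sum_{n\in I}\varepsilon_ne^{2i\Psi_n}\Bigr|+\Bigl|Q\sum_{n\in I}\varepsilon_n\Bigr|\lesssim\frac{H^2}{H+\dist(I)};
\end{equation}
the second term is at most $Q\le H^2/T$. By Abel summation, \eqref{KL} persists with a weight of bounded variation, with an extra factor equal to its supremum plus its variation.

We claim that
\[
\Sigma=Q\sum_{0\le n<T}\varepsilon_n\Bigl(1+\sin\frac{2\pi n}T\Bigr)e^{2i\Psi_n}\qquad\text{obeys}\qquad|\Sigma|\asymp H .
\]
The upper bound follows from \eqref{KL}. For the lower bound, fix a large $A$. The terms with $\dist(n)>AH$ contribute $O(H/A)$. Those within $AH$ of $t_2$ contribute $(O(\epsilon_2)+o(1))H$, because the weight is small there. Within $AH$ of $t_1$,
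\[
\Phi(n/Q)=\text{const}+\frac{\lambda_1(n-t_1)^2}{2H^2}+o(1),\qquad\lambda_1=\frac{H^2\Omega'(t_1)}Q,\quad|\lambda_1|\asymp1 .
\]
These terms form a Riemann sum of mesh $Q/H$, and their sum has modulus
\[
(2+O(\epsilon_2))\,H\,\Bigl|\int_{-A}^Ae^{i\lambda_1x^2/2}dx\Bigr|+o(H).
\]
The modulus of the integral tends to $\sqrt{2\pi/|\lambda_1|}$ as $A\to\infty$. The claim follows by taking $A$ large, $\epsilon_2$ small, and then $\epsilon_1$ small.

\emph{Step 3: adding $v^1$.} Use Pr\"ufer variables relative to $\varphi$, that is, write $(\psi_n,\psi_{n-1})=\zeta_n(\varphi_n,\varphi_{n-1})+\bar\zeta_n(\bar\varphi_n,\bar\varphi_{n-1})$. By variation of parameters, $(\zeta_n,\bar\zeta_n)^T$ is propagated by $1+M_n$, where
\[
M_n=\frac{\lambda v_n^1}{i\varpi}\begin{pmatrix}|\varphi_n|^2&\bar\varphi_n^2\\-\varphi_n^2&-|\varphi_n|^2\end{pmatrix},\qquad\varpi=2\operatorname{Im}(\varphi_0\bar\varphi_{-1})=2\sin k+O(\delta).
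\]
By \eqref{floquet} and \eqref{KL},
\[
\sum_{0\le n<T}v_n^1\varphi_n^2=c\delta(\Sigma+O(\delta H)),
\]
which has modulus $\asymp\Gamma/N$. Passing to the next period multiplies this sum by $-e^{2i\Psi^*}$, whose argument is at most $1/(9N)$ in modulus. So the upper right entry of $\sum_{0\le n<NT}M_n$ has modulus $\asymp\Gamma$.

Next, only the terms with $Q\mid n$ are nonzero. Divide $[0,T)$ into intervals $I$ of any common length $h\ge Q$. By \eqref{floquet}, \eqref{KL} and the trivial bound,
\[
\sum_I\|M_I\|^2\lesssim(c\delta)^2\sum_{i\ge0}\min\Bigl(h,\frac{H^2}{H+ih}\Bigr)^2\lesssim(c\delta H)^2=(\Gamma/N)^2 .
\]
The matrices in later periods are, up to sign, unitary conjugates of those in the first. Lemma~\ref{Lvar}(b) and the triangle inequality thus give
\[
\|(M_n)_{0\le n<NT}\|_{V^\sigma}\lesssim\Gamma\,T^{1/\sigma-1/2}\log T\lesssim\Gamma\delta^{-1/10}
\]
for $\sigma$ close to $2$. Since $\Gamma\le\delta^{1/4}$, Lemma~\ref{Lvar}(a) shows that $\Pi=\prod(1+M_n)$ equals $1+\sum M_n+o(\Gamma)$. Finally,
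\[
B=(1+O(\delta))\diag(e^{iN\Psi^*},e^{-iN\Psi^*})\,\Pi\,(1+O(\delta)),
\]
and $\delta=o(\Gamma)$. Hence $|\sfb(B)|\asymp\Gamma$.
\end{proof}

\subsection{Trains of bumps}
A \emph{train} consists of $K$ copies of one bump, placed on arbitrary disjoint intervals. For a small $\eta>0$, we will always take
\begin{equation}\label{train}
NT\asymp L:=\delta^{1-p-\eta},\qquad K\asymp\delta^{-1+3\eta},\qquad Qc^\beta\le1 .
\end{equation}
The train is a sum of two exponentials with coefficient $\frac12$ and $3Q$ exponentials with coefficients of modulus at most $c$. Each envelope equals $\delta$ times a unimodular constant on each copy, and vanishes elsewhere.

Multiply the coefficients by $\delta^{\eta/p}$ and divide the envelopes by the same number. The envelopes then have variation $O(\delta^{2\eta})$, their common modulus has $\ell^p$ norm $O(\delta^{\eta/p})$, and $\sum|c_l|^\beta\le5\delta^{\eta\beta/p}$. Consequently, any succession of trains with $\delta\to0$ fast enough belongs to $\mathcal O(p,\beta)$ and has $\sup_l|\varsigma^{(l)}|\in\ell^p$, regardless of where the bumps are placed.

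\begin{proof}[Proof of Theorem~\ref{Tsharp}{\rm(a)}]
Fix a band, an interval $\K$, and $0<\alpha<d(p,\beta)$. Choose $K$ as in \eqref{train} and
\[
Q\asymp\delta^{-\alpha},\qquad T\asymp\delta^{-1}(\delta L)^\alpha,\qquad N\asymp(\delta L)^{1-\alpha},\qquad\Gamma=\delta^{1-4\eta}.
\]
Then $c\asymp\delta^{1-4\eta+(p-2+\eta)(1-\alpha/2)}$. The inequality $\alpha<d(p,\beta)$ implies $\beta(p-1-\alpha(p-2)/2)>\alpha$. So $Qc^\beta\le1$ if $\eta$, and then $\delta$, are small. Lemma~\ref{Lbump} applies for small $\delta$.

Let $h^0\ge0$ be continuous and supported in the intervals given by that lemma. We give each window mass $\pi/Q$, divided equally among its intervals, and arrange that $h^0\lesssim L^{1-\alpha}$. This is possible because each interval has length $\asymp1/L$ and mass $\asymp L^{-\alpha}$. The mass of an interval of length $t\le1$ is then at most a constant times
\[
L^{1-\alpha}t\ \ (t\le1/L),\qquad L^{-\alpha}(1+tT)\ \ (1/L\le t\le\delta),\qquad\delta^\alpha+t\ \ (t\ge\delta).
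\]
Each of these is $O(t^\alpha)$. So the measures $h^0dk$ are U$\alpha$H uniformly in $\delta$, and as $\delta\to0$ they converge weakly to Lebesgue measure on $\K$.

Separate the $K$ bumps by gaps of equal length $D$, so that the train has transfer matrix $(R^DB)^K$. With $\sa=\sa(B)$, we have $\tr(R^DB)=2\operatorname{Re}(e^{iDk}\sa)$ and $|\sa|^2\ge1+\epsilon_1^2\Gamma^2$ on $\supp h^0$. If $e^{iDk}\sa/|\sa|$ lies in a small enough arc around $1$, depending on $\delta$, then $R^DB$ has spectral radius at least $1+\epsilon_1\Gamma/2$. Let $\chi\ge0$ be continuous on the circle, supported in this arc, with mean $1$. Put
\[
h=h^0\,\chi(e^{iDk}\sa/|\sa|).
\]
For fixed $\delta$, the functions $h$ are bounded uniformly in $D$ and converge weakly to $h^0$ as $D\to\infty$. So for large $D$ the measure $h\,dk$ is still U$\alpha$H with a constant independent of $\delta$. Indeed, very short intervals are handled by boundedness and $\alpha<1$, and the others by uniform convergence of the distribution functions. On $\supp h$,
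\[
\|(R^DB)^K\|\ge(1+\epsilon_1\Gamma/2)^K ,
\]
and this tends to infinity as $\delta\to0$ because $K\Gamma\asymp\delta^{-\eta}$.

Take a succession of such trains with $\delta_j\to0$ rapidly. We obtain continuous $h_j\ge0$ such that the measures $h_j\,dk$ are uniformly U$\alpha$H and converge weakly to Lebesgue measure on $\K$. If $k$ lies in infinitely many of the sets $\supp h_j$, then transfer matrices over intervals are unbounded, so the corresponding energy is in $S$.

It remains to see that such $k$ form a set of dimension at least $\alpha$. This is a standard large intersection argument; compare \cite{PR}. For $s<\alpha$, let $I_s(f)=\iint_{\K^2}f(x)f(y)|x-y|^{-s}dx\,dy$. For continuous $f\ge0$ we have $\int fh_j\to\int_\K f$. We also have $I_s(fh_j)\to I_s(f)$, since the U$\alpha$H bound makes the contribution near the diagonal uniformly small. So we can choose $j_1<j_2<\cdots$ such that the products $h_{j_1}\cdots h_{j_m}$ have integrals between $|\K|/2$ and $2|\K|$ and have bounded $I_s$. A weak limit point is a nonzero measure of finite $s$-energy supported in $\bigcap_m\supp h_{j_m}$. Hence $\dim_HS\ge s$ for all $s<\alpha$.

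Finally, interleave the trains for a sequence of values $\alpha\uparrow d(p,\beta)$, taking each $\delta$ small enough to keep \eqref{class}. This gives $\dim_HS\ge d(p,\beta)$, and equality follows from Theorem~\ref{Tmain}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}{\rm(b)}]
For a given band and a given $\K$, use \eqref{train} with
\[
N=1,\qquad Q=\lfloor\epsilon_1/\delta\rfloor,\qquad\Gamma=\delta^{1/2-2\eta}.
\]
Then $c\asymp\delta^{(p-1-3\eta)/2}$, so $Qc^\beta\le1$ for small $\eta$ and $\delta$, because $\beta(p-1)>2$. Also $K\Gamma^2\asymp\delta^{-\eta}$.

The windows are $\pi/Q\asymp\delta$ apart. Hence, as $\delta\to0$, the intervals of Lemma~\ref{Lbump} fill at least a fixed proportion of every subinterval of $\K$. By the Lebesgue density theorem, for any sequence $\delta_j\to0$, almost every $k\in\K$ lies in these intervals for infinitely many $j$. Use infinitely many trains for each band and for each $\K$ in an exhausting sequence. List the transfer matrices of all the bumps in order as $B_1,B_2,\dots$, and put
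\[
m_i(k)=\frac1{2\pi}\int_0^{2\pi}|\sa(B_i)+\sfb(B_i)e^{it}|^{-1}dt .
\]
The square of the integrand has mean $1$, so $m_i\le1$. Also $m_i=1-\frac14|\sfb(B_i)|^2+O(|\sfb(B_i)|^4)$. Since $K\Gamma^2\to\infty$, the product $\prod_{i>i_0}m_i$ vanishes almost everywhere on every band, for every $i_0$.

We now choose the gaps by Pearson's method \cite{Pearson}. Let $\psi_n=p_{qn}$ be the solution given by the orthonormal polynomials, and let $Z^{(i)}$ be its Pr\"ufer variable just after the $i$th bump. If that bump follows a gap of length $D$, then
\[
|Z^{(i)}|=|Z^{(i-1)}|\,\Bigl|\sa(B_i)+\sfb(B_i)e^{-2iDk}\,\overline{Z^{(i-1)}}/Z^{(i-1)}\Bigr|.
\]
As $D\to\infty$, the function $|Z^{(i)}|^{-1}$ therefore converges to $m_i|Z^{(i-1)}|^{-1}$, weak-$*$ in $L^\infty$ on compact sets. Let $\K_1\subset\K_2\subset\cdots$ be compact sets exhausting the union of the open bands. Choose $D$ so that
\[
\Bigl|\int\bigl(|Z^{(i)}|^{-1}-m_i|Z^{(i-1)}|^{-1}\bigr)f\,dk\Bigr|\le2^{-i}
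\]
for all $f=\mathbf 1_{\K_h}m_{i+1}\cdots m_{i'}$ with $h\le i\le i'$. This is possible because these functions are monotone in $i'$ and so form a precompact subset of $L^1$. Telescoping gives, for $h\le i<i'$,
\[
\int_{\K_h}|Z^{(i')}|^{-1}dk\le\int_{\K_h}|Z^{(i)}|^{-1}m_{i+1}\cdots m_{i'}\,dk+2^{-i}.
\]
Let $i'\to\infty$ and then $i\to\infty$. We find that $|Z^{(i)}|\to\infty$ in measure on each $\K_h$. So along some subsequence, $p_{qn}^2+p_{q(n-1)}^2\to\infty$ almost everywhere on $\sigma_\ess(\mathcal J)$. Since $\int p_n^2\,d\tilde\mu=1$ for all $n$, Fatou's lemma shows that $\tilde\mu$ has no absolutely continuous part.
\end{proof}

\end{document}
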